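\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BA}{\mathbf{Bad}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\diam}{diam}

\title{\textbf{A short proof that $\BA^\gamma\setminus\BA$ has full Hausdorff dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatefi and Simmons proved that $\BA^\gamma\setminus\BA$ has full Hausdorff dimension for every non-integer shift $\gamma$, by means of a new game on the space of unimodular grids. We give a short elementary proof, with no games and no dynamics. The required numbers are limits of fractions $p/q$ for which $q\gamma$ stays away from the integers, consecutive fractions having prime determinant.
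\end{abstract}

\section{Statement of the problem and main results}

Write $\|y\|$ for the distance from $y\in\R$ to the nearest integer. The \textit{badly approximable} numbers are the elements of
\[
\BA=\Big\{x\in\R:\inf_{n\in\Z\setminus\{0\}}|n|\,\|nx\|>0\Big\}.
\]
This set is Lebesgue null, yet its Hausdorff dimension is $1$; see~\cite{BRV} for background. Moving the target of the orbit $nx \bmod 1$ from $0$ to $\gamma$ gives the \textit{inhomogeneous} version
\[
\BA^\gamma=\Big\{x\in\R:\inf_{n\in\Z\setminus\{0\}}|n|\,\|nx-\gamma\|>0\Big\}.
\]

The standard proofs that $\BA^\gamma$ is large do not separate it from $\BA$. The Cantor construction in~\cite[\S7.4]{BRV} refines the one for $\BA$. Both sets are winning for Schmidt's game~\cite{Schmidt,ET}, but any two winning sets meet, so $\BA^\gamma\setminus\BA$ is not winning. Hatefi and Simmons nevertheless determined its dimension.

\begin{theorem}[\cite{HatS}]\label{main}
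If $\gamma\in\R\setminus\Z$, then $\dim_H(\BA^\gamma\setminus\BA)=1$.
\end{theorem}

Their proof introduces the \textit{rapid game}, compares it with McMullen's strong game, and moves both to the space of unimodular grids through the Dani correspondence. The winning player then alternates between a default strategy, which controls the lattice and the grid, and an auxiliary strategy, which makes excursions into the cusp. Hussain and Simmons refined the game, keeping the two strategies, to treat the set $\W(\tau)$ of those $x$ for which $\|qx\|<q^{-\tau}$ for infinitely many $q\in\N$.

\begin{theorem}[\cite{HusS}]\label{jarnik}
If $\gamma\in\R\setminus\Z$ and $\tau>1$, then $\dim_H(\BA^\gamma\cap\W(\tau))=2/(\tau+1)$.
\end{theorem}

Letting $\tau\to1$ recovers Theorem~\ref{main}. To our knowledge, these are its only earlier proofs.

We prove Theorem~\ref{main} by repeating a single arithmetic step. The only outside result needed is Chebyshev's estimate~\cite[Theorem~7]{HW}: there is a constant $c>0$ such that, for every $B\ge2$, the number of primes up to $B$ is at least $cB/\log B$. Section~\ref{sec:2} gives a criterion for membership of $\BA^\gamma$, Section~\ref{sec:3} describes the step, and Section~\ref{sec:construction} iterates it to finish the proof. As a by-product, Section~\ref{sec:jarnik} obtains Theorem~\ref{jarnik} from the same construction. The winning properties through which \cite{HatS,HusS} reach these theorems are neither used nor reproved.

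\begin{remark}[Origin of the ideas]
Lemma~\ref{criterion} is the easy half of the classical transference argument~\cite[Chapter~V]{Cassels}; see also Kim~\cite[Theorem~2.1]{Kim}. A geometric form of it controls the cusp excursions in~\cite{HatS}, where one also finds the device of unbounded scale ratios with bounded geometric mean. Trees of primitive integer vectors were used for dimension bounds by Cheung~\cite{Cheung}, and primes keep fractions distinct in the usual proof of Jarn\'ik's theorem~\cite[\S10.3]{Falconer}.

The work closest in method is that of Mirzadeh~\cite{Mirzadeh}, which builds on~\cite{Kim}. It constructs infinitely badly approximable matrices from chains of primitive vectors satisfying the analogue of Definition~\ref{admissible}, and Lemma~\ref{three} below is \cite[Lemma~2.3]{Mirzadeh}. That construction excludes $1\times1$ matrices and counts successors by effective equidistribution. What we add is the prime determinant step, Lemma~\ref{step}, and the observation that it supplies both the full dimension and the escape from $\BA$.
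\end{remark}

\section{Arithmetic interpretation of Theorem \ref{main}}\label{sec:2}

If $qx$ is close to an integer and $q\gamma$ is not, then $nx$ cannot be close to $\gamma$ modulo $1$ until $|n|$ is large. One such $q$ at every scale is enough to place $x$ in $\BA^\gamma$.

\begin{lemma}\label{criterion}
Let $x,\gamma\in\R$ and $\delta,C>0$. Suppose that $q_0<q_1<\cdots$ are positive integers with
\[
\|q_k\gamma\|\ge\delta\quad\text{and}\quad q_{k+1}\|q_kx\|\le C\qquad\text{for all }k\ge0.
\]
Then $x\in\BA^\gamma$.
\end{lemma}

\begin{proof}
Increasing $C$, we may assume that $C\ge\delta q_0$. Given an integer $n\ne0$, choose $k$ with $q_k\le 2C|n|/\delta<q_{k+1}$. The identity $q_k\gamma=nq_kx-q_k(nx-\gamma)$ gives
\[
\delta\le\|q_k\gamma\|\le|n|\,\|q_kx\|+q_k\|nx-\gamma\|
\le\frac\delta2+\frac{2C}{\delta}\,|n|\,\|nx-\gamma\|.
\]
Hence $|n|\,\|nx-\gamma\|\ge\delta^2/(4C)$.
\end{proof}

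The lemma puts no upper bound on $q_{k+1}/q_k$. If these ratios are unbounded, then $x\notin\BA$, because $q_k\|q_kx\|\le Cq_k/q_{k+1}$. So our task is to produce many numbers $x$ that have such a sequence with unbounded ratios.

\section{A variant of the continued fraction step}\label{sec:3}

\subsection{Admissible fractions}

From now on, fix $\gamma\in\R\setminus\Z$ and put $\delta=\min\{\|\gamma\|,1/4\}>0$.

\begin{definition}\label{admissible}
A fraction $p/q$, with $p\in\Z$ and $q\in\N$, is \textit{admissible} if $\gcd(p,q)=1$ and $\|q\gamma\|\ge\delta$.
\end{definition}

For example, $0/1$ is admissible.

\begin{lemma}\label{three}
If $q,Q\in\Z$ and $\|q\gamma\|\ge\delta$, then $\|(Q+jq)\gamma\|\ge\delta$ for some $j\in\{0,1,2\}$.
\end{lemma}

\begin{proof}
Otherwise there are $y_0,y_1,y_2\in(-\delta,\delta)$ with $y_j\equiv(Q+jq)\gamma\pmod 1$. Then $y_0-2y_1+y_2$ is an integer of absolute value less than $4\delta\le1$, so it is zero. Therefore $\|q\gamma\|\le|y_1-y_0|=\frac12|y_2-y_0|<\delta$, a contradiction.
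\end{proof}

\subsection{Steps of prime determinant}

Consecutive convergents $p/q$ and $P/Q$ of a continued fraction satisfy $Pq-pQ=\pm1$. Allowing this determinant to be a prime gives many more choices, and almost all of them are still in lowest terms.

\begin{lemma}\label{step}
Let $p/q$ be admissible, let $b\ge7$ be prime, and let $T>0$. Then there is an admissible fraction $P/Q$ with
\[
Pq-pQ=b\qquad\text{and}\qquad T\le Q<T+6q.
\]
\end{lemma}

\begin{proof}
Since $\gcd(p,q)=1$, the equation has a family of integer solutions $(P_j,Q_j)=(P_0+jp,Q_0+jq)$, $j\in\Z$. Six consecutive values of $j$ give $T\le Q_j<T+6q$. By Lemma~\ref{three}, at least two of these, say $i\neq j$, satisfy $\|Q_i\gamma\|\ge\delta$ and $\|Q_j\gamma\|\ge\delta$.

Both $\gcd(P_i,Q_i)$ and $\gcd(P_j,Q_j)$ divide the prime $b$. If both were equal to $b$, then $b$ would divide $(i-j)p$ and $(i-j)q$, and hence $i-j$. This is impossible, as $0<|i-j|\le5$. So one of $P_i/Q_i$ and $P_j/Q_j$ is admissible.
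\end{proof}

\section{Proof of the main result}

\subsection{The intuitive idea}

Start from $0/1$ and apply Lemma~\ref{step} repeatedly, with primes $b\le B$. Since the determinants are bounded, Lemma~\ref{criterion} puts the limit in $\BA^\gamma$, however fast the denominators grow. A step that multiplies the denominator by about $B$ divides the length scale $q^{-2}$ by about $B^2$. It can be made in about $B^2/\log B$ ways, so the dimension is close to $1$. Occasional longer steps take the limit out of $\BA$ at little cost in dimension.

\subsection{A Cantor set in $\BA^\gamma\setminus\BA$}\label{sec:construction}

Fix an integer $B\ge7$ and put
\[
m=B\cdot\#\{b\text{ prime}:7\le b\le B\}.
\]
Let $d_k$ be the largest power of $2$ dividing $k$, so that $(d_k)_{k\ge1}=(1,2,1,4,1,2,1,8,\dots)$. This sequence is unbounded, while $d_1\cdots d_k=2^{\lfloor k/2\rfloor+\lfloor k/4\rfloor+\cdots}\le2^k$. Define
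\[
N_0=1,\qquad N_{k+1}=16B\,d_{k+1}N_k,
\]
and note that $N_k\le(32B)^k$. Say that an admissible fraction $p/q$ has \textit{level $k$} if $N_k\le q<2N_k$.

Let $p/q$ have level $k$. As $6q<12N_k$, the interval $[N_{k+1},2N_{k+1})$ contains $Bd_{k+1}$ disjoint intervals of the form $[T,T+6q)$. Apply Lemma~\ref{step} to each of them, with each prime $b\in[7,B]$. This gives $md_{k+1}$ fractions $P/Q$ of level $k+1$. They are distinct, because a reduced fraction $P/Q$ determines both $Q$ and $b=Pq-pQ$, and they satisfy
\begin{equation}\label{eq:child}
0<\frac PQ-\frac pq=\frac b{qQ}\le\frac B{N_kN_{k+1}}.
\end{equation}
Keep $m$ of them, label them $0,\dots,m-1$, and call them the \textit{children} of $p/q$.

Given $\omega=(\omega_k)_{k\ge1}\in\{0,\dots,m-1\}^\N$, let $p_0/q_0=0/1$ and let $p_k/q_k$ be the child of $p_{k-1}/q_{k-1}$ labelled $\omega_k$. By~\eqref{eq:child}, these fractions increase to a limit $x=x_\omega$, and for all $k\ge0$,
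\begin{equation}\label{eq:tail}
0<x-\frac{p_k}{q_k}\le\sum_{j\ge k}\frac B{N_jN_{j+1}}\le\frac{2B}{N_kN_{k+1}}=\frac1{8d_{k+1}N_k^2}.
\end{equation}
Let $K\subseteq(0,1)$ be the set of all the numbers $x_\omega$. We check three conditions:
\begin{enumerate}
\item[(I)] $K\subseteq\BA^\gamma$;
\item[(II)] $K\cap\BA=\emptyset$;
\item[(III)] $\dim_HK\ge s$, where $s=\dfrac{\log m}{2\log(32B)}$.
\end{enumerate}

\subsubsection*{Verifying Condition (I)}

Every $p_k/q_k$ is admissible, so $\|q_k\gamma\|\ge\delta$. By~\eqref{eq:tail},
\[
q_{k+1}\|q_kx\|\le q_kq_{k+1}\Big(x-\frac{p_k}{q_k}\Big)\le8B.
\]
Lemma~\ref{criterion} now gives $x\in\BA^\gamma$.

\subsubsection*{Verifying Condition (II)}

Again by~\eqref{eq:tail},
\begin{equation}\label{eq:well}
q_k\|q_kx\|\le q_k^2\Big(x-\frac{p_k}{q_k}\Big)\le\frac1{2d_{k+1}}.
\end{equation}
Since $(d_k)$ is unbounded, $x\notin\BA$.

\subsubsection*{Verifying Condition (III)}

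Suppose that $\omega$ and $\omega'$ first differ in position $k$. Their fractions of level $k$ are distinct and have denominators below $2N_k$, so they are at least $1/(4N_k^2)$ apart. By~\eqref{eq:tail}, each limit lies to the right of its fraction, by at most $1/(8N_k^2)$. Hence
\[
|x_\omega-x_{\omega'}|\ge\frac1{8N_k^2}\ge\frac18(32B)^{-2k}.
\]
In particular, $f(x_\omega)=\sum_{j\ge1}\omega_jm^{-j}$ is a well-defined map from $K$ onto $[0,1]$. Since $m=(32B)^{2s}$, it satisfies
\[
|f(x_\omega)-f(x_{\omega'})|\le m^{1-k}\le 8^sm\,|x_\omega-x_{\omega'}|^s.
\]
If countably many sets $U_i$ cover $K$, then the sets $f(U_i\cap K)$ cover $[0,1]$, and so $1\le8^sm\sum_i(\diam U_i)^s$. Thus $\dim_HK\ge s$.

Together, the three conditions give $\dim_H(\BA^\gamma\setminus\BA)\ge s$. By Chebyshev's estimate, $B(cB/\log B-3)\le m\le B^2$, so $s\to1$ as $B\to\infty$. This proves Theorem~\ref{main}.\qed

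\begin{remark}
The dimension is also $1$ inside every non-empty open interval $J$. After an integer translation, $J$ contains some $y>0$. Lemma~\ref{step}, applied to $0/1$ with $T=b/y$, gives admissible fractions $b/Q$ that tend to $y$ as the prime $b$ tends to infinity. Start the construction from $p_0/q_0=b/Q$, with $N_0=Q$. For large $b$ we have $K\subseteq J$ by~\eqref{eq:tail}, and the new bound $N_k\le Q(32B)^k$ changes only the constant in the estimate for $f$.
\end{remark}

\subsection{A by-product: Theorem \ref{jarnik}}\label{sec:jarnik}

Here we quote two more standard results. The first is the Jarn\'ik--Besicovitch theorem, $\dim_H\W(\tau)=2/(\tau+1)$ for $\tau>1$ (see~\cite{BRV}), which gives the upper bound. The second is~\cite[Example~4.6]{Falconer}. Let $E_0\supseteq E_1\supseteq\cdots$ be finite unions of disjoint closed intervals whose maximal lengths tend to zero. Suppose that each interval of $E_{k-1}$ contains at least $m_k\ge2$ intervals of $E_k$, and that the intervals of $E_k$ are separated by gaps of at least $\varepsilon_k$, where $0<\varepsilon_{k+1}<\varepsilon_k$. Then
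\begin{equation}\label{eq:falconer}
\dim_H\bigcap_kE_k\ge\liminf_{k\to\infty}\frac{\log(m_1\cdots m_k)}{-\log(m_{k+1}\varepsilon_{k+1})}.
\end{equation}

\begin{proof}[Proof of the lower bound]
Repeat the construction of Section~\ref{sec:construction} with two changes. First, keep all $m_{k+1}=md_{k+1}$ fractions found for each fraction of level $k$ as its children. Second, take $d_{k+1}=\lceil(2N_k)^{\tau-1}\rceil$ when $k$ belongs to a sparse sequence $k_1<k_2<\cdots$, and $d_{k+1}=1$ otherwise.

Write $L=\log(16B)$ and $D_k=\log(d_1\cdots d_k)$, so that $\log N_k=kL+D_k$. Since $D_{k_j}$ depends only on $k_1,\dots,k_{j-1}$, we can choose the $k_j$ successively so that $D_{k_j}=o(k_j)$. For $k_j\le k<k_{j+1}$ we then have
\begin{equation}\label{eq:growth}
D_{k+1}=D_{k_j}+\log d_{k_j+1}\le(\tau-1)Lk+o(k).
\end{equation}

To each fraction $p/q$ of level $k$ descending from $0/1$, attach the closed interval with left endpoint $p/q$ and length $2B/(N_kN_{k+1})\le1/(8N_k^2)$. Let $E_k$ be the union of these intervals. As in Condition~(III), they are separated by gaps of at least $\varepsilon_k=1/(8N_k^2)$. By~\eqref{eq:child}, each contains the intervals of its children. So $K=\bigcap_kE_k$ is the set of limits along branches of the tree.

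The proofs of Condition~(I) and of~\eqref{eq:well} hold for any positive integers $d_k$. Hence every $x\in K$ lies in $\BA^\gamma$ and satisfies $\|q_kx\|<q_k^{-\tau}$ for $k=k_1,k_2,\dots$. That is, $K\subseteq\BA^\gamma\cap\W(\tau)$.

Finally, $-\log(m_{k+1}\varepsilon_{k+1})=2kL+D_k+D_{k+1}+O(1)$, so \eqref{eq:falconer} and \eqref{eq:growth} give
\[
\dim_HK\ge\liminf_{k\to\infty}\frac{k\log m+D_k}{2kL+D_k+D_{k+1}}
\ge\liminf_{k\to\infty}\frac{k\log m}{2kL+D_{k+1}}
\ge\frac{\log m}{(\tau+1)L},
\]
where the middle inequality uses $\log m\le2L$. By Chebyshev's estimate, the right-hand side tends to $2/(\tau+1)$ as $B\to\infty$.
\end{proof}

\end{document}
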